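\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\title[Analyticity for Integro-Differential Equations]{A Short Proof of
Analyticity for Solutions of Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blatt's theorem that bounded, locally smooth solutions of
\[
 \int_{\R^n}\big(u(x+y)-2u(x)+u(x-y)\big)K(y)\,dy=f(x,u(x))
\]
are analytic when $K$ is an analytic kernel of order $s$ and $f$ is analytic. The
proof consists of a change of variables, the Cauchy--Schwarz inequality and the
implicit function theorem. It uses no regularity theory for non-local equations,
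covers all $s\in(0,2)$, and does not require $K$ to be close to the kernel of the
fractional Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-local equation ties the solution near a point to its values on the whole
space, where it may be merely bounded. It is therefore not obvious that such an
equation with analytic data should have analytic solutions.

For elliptic differential equations this question goes back to Hilbert's 19th
problem and to Bernstein \cite{Bernstein}. One classical method is to bound all
derivatives by induction on their order \cite{Friedman,MorreyNirenberg}. For
equations involving the fractional Laplacian, analyticity results can be found in
\cite{DFSS,FMMS}. General kernels were studied by Albanese, Fiscella and Valdinoci
\cite{AFV} in Gevrey classes, and Blatt \cite{Blatt} obtained analyticity for
translation invariant kernels. The purpose of this note is to give a simpler proof
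of his theorem.

The setting is as follows. Let $s\in(0,2)$ and let
$K\in C^\infty(\R^n\setminus\{0\})$ satisfy
\begin{align}
 K(y)&\ge\frac{\lambda}{|y|^{n+s}},\label{eq:Lower}\\
 |\partial^\alpha K(y)|&\le\Lambda\,
 \frac{A^{|\alpha|}|\alpha|!}{|y|^{n+s+|\alpha|}}\label{eq:Derivatives}
\end{align}
for all $y\ne0$ and $\alpha\in\mathbb N_0^n$, with constants $\lambda,\Lambda>0$
and $A\ge1$. We write
\[
 Lu(x)=\int_{\R^n}\big(u(x+y)-2u(x)+u(x-y)\big)K(y)\,dy .
\]

\begin{theorem}\label{thm:Main}
Let $\Omega\subset\R^n$ be open and let $f:\Omega\times\R\to\R$ be analytic. Then
every viscosity solution $u\in L^\infty(\R^n)\cap C^\infty(\Omega)$ of
\[
 Lu(x)=f(x,u(x))\quad\text{in }\Omega
\]
is analytic in $\Omega$.
\end{theorem}

In \cite[Theorem 1.1]{Blatt} one has $\Omega=B_1(0)$ and $s\in(1,2)$, and
$|y|^{n+s}K(y)$ is uniformly close to a positive constant, which implies
\eqref{eq:Lower}. The bound \eqref{eq:Derivatives} is printed there with the words
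``on $B_1(0)$'', but it is applied for all $y\neq0$ in the proof of
\cite[Theorem 3.1]{Blatt}. This is how it has to be read: we show in
Section~\ref{sec:Example} that the statement is false if \eqref{eq:Derivatives} is
required only for $|y|<1$.

The proof in \cite{Blatt} applies the $C^{1,\alpha}$ estimate of Caffarelli and
Silvestre \cite{CS} to every derivative of $u$. It treats the long-range terms by
repeated integration by parts over nested balls, and solves the resulting recursion
with a higher order chain rule and majorants. We need none of these steps. We cut
$u$ off and compose it with $\Phi_a(x)=x+\chi(x)a$, where $\chi$ is a bump function
with $\chi(0)=1$. The composition solves an equation that depends analytically on
$a\in\R^n$, although $\chi$ is not analytic. By the implicit function theorem the
composition is analytic in $a$, and its value at the origin is $u(a)$.

This device is the parameter trick of Masuda \cite{Masuda} and Angenent
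\cite{Angenent}, and the truncated translations $\Phi_a$ are due to Escher, Pr\"uss
and Simonett \cite{EPS}. The trick has been applied to local elliptic equations
\cite{KN}, including the one in the fractional thin obstacle problem \cite{KRS},
and to non-local evolution equations on the whole space \cite{Matioc}. Pulling back
a fractional energy by a diffeomorphism is familiar from domain perturbation
\cite{FGMP}, as is the analytic dependence of pulled back boundary integral
operators on the diffeomorphism \cite{DLM}. What we add is the observation that,
in weak form, a single elementary estimate (Lemma~\ref{lem:Form}) controls the
pull-back of $L$ at short and long range at once, in a Sobolev space of high enough
order to handle the non-linearity.

Section~\ref{sec:Preliminaries} recalls the textbook facts we use and inverts the
linearized operator. Section~\ref{sec:Estimate} contains the estimate just
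mentioned, and Section~\ref{sec:Proof} the proof of Theorem~\ref{thm:Main}. The
example in Section~\ref{sec:Example} is not needed for the proof.

\section{Preliminaries}\label{sec:Preliminaries}

All function spaces are real. We write $B_r=B_r(0)$ and
$\delta_hw(x)=w(x+h)-w(x)$.

\subsection{Analytic Functions and Maps}

A smooth function $F$ on an open subset of $\R^d$ is analytic if and only if on
each compact subset
\begin{equation}\label{eq:Analytic}
 |\partial^\beta F|\le CR^{|\beta|}\beta!\qquad\text{for all }\beta\in\mathbb N_0^d,
\end{equation}
with $C,R$ depending on the subset \cite{KP}. One may replace $\beta!$ by
$|\beta|!$, since $\beta!\le|\beta|!\le d^{|\beta|}\beta!$.

A map between Banach spaces is analytic near $0$ if it is given there by a series
$\sum_jP_j(z,\dots,z)$, where the $P_j$ are $j$-linear maps with
$\|P_j\|\le C^{j+1}$. Bounded multilinear maps are analytic, and analyticity is
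preserved by composition. We use the implicit function theorem in the following
form, see \cite[\S15]{Deimling}.

\begin{theorem}\label{thm:IFT}
Let $X,Y$ be Banach spaces and let $G$ be an analytic map from a neighborhood of
$(0,0)\in\R^n\times X$ to $Y$. Suppose that $G(0,0)=0$ and that
$D_wG(0,0):X\to Y$ is an isomorphism. Then near $(0,0)$ the zero set of $G$ is the
graph of an analytic map $a\mapsto w(a)\in X$.
\end{theorem}

\subsection{Sobolev Spaces}

Let $H^t=H^t(\R^n)$, with $\|w\|_{H^t}^2=\int(1+|\xi|^2)^t|\hat w|^2d\xi$. We fix
an integer $m>n/2$ and set
\[
 X=H^{m+s/2},\qquad Y=H^{m-s/2},
\]
so that $X\subset H^m\subset Y\subset L^2$. Recall that $H^m$ embeds into the
bounded continuous functions and is an algebra, that is,
$\|vw\|_{H^m}\le C\|v\|_{H^m}\|w\|_{H^m}$. For the norm
$\|b\|_{C^m}=\sum_{|\alpha|\le m}\|\partial^\alpha b\|_{L^\infty}/\alpha!$ the
Leibniz rule gives
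\begin{equation}\label{eq:Leibniz}
 \|b_1b_2\|_{C^m}\le\|b_1\|_{C^m}\|b_2\|_{C^m},\qquad
 \|bw\|_{H^m}\le C\|b\|_{C^m}\|w\|_{H^m}.
\end{equation}
By rotation and scaling,
\begin{equation}\label{eq:Scaling}
 \int_{\R^n}\frac{|e^{ih\cdot\xi}-1|^2}{|h|^{n+s}}\,dh=c\,|\xi|^s
\end{equation}
with $0<c<\infty$. Hence, for every $t\in\R$,
\begin{equation}\label{eq:Differences}
 \int_{\R^n}\frac{\|\delta_hw\|_{H^t}^2}{|h|^{n+s}}\,dh\le c\,\|w\|_{H^{t+s/2}}^2 .
\end{equation}

\subsection{The Linearized Operator}

For $w\in C_c^\infty(\R^n)$ we have $\widehat{Lw}=-\mu\hat w$, where
\begin{equation}\label{eq:Symbol}
 \mu(\xi)=\int_{\R^n}|e^{ih\cdot\xi}-1|^2K(h)\,dh .
\end{equation}
By \eqref{eq:Lower}, \eqref{eq:Derivatives} and \eqref{eq:Scaling}, $\mu(\xi)$ is
comparable to $|\xi|^s$. Thus $1-L$ extends to an isomorphism $X\to Y$.

\begin{lemma}\label{lem:Inverse}
For every $Q\ge0$ there is an $r>0$ such that $L-1+q:X\to Y$ is an isomorphism for
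all $q\in C_c^\infty(B_r)$ with $|q|\le Q$.
\end{lemma}

\begin{proof}
Multiplication by $q$ is compact from $X$ to $Y$ by Rellich's theorem. By the
Fredholm alternative it suffices to prove injectivity. Choose $p>2$ such that
$H^{s/2}$ embeds into $L^p$. If $w\in X$ and $(1-L)w=qw$, then Plancherel's theorem
and H\"older's inequality give
\[
 \|w\|_{L^p}^2\le C\|w\|_{H^{s/2}}^2\le C'\int w\,(1-L)w\,dx
 =C'\int qw^2\,dx\le C'Q\,|B_r|^{1-2/p}\|w\|_{L^p}^2 .
\]
As $C'$ is independent of $q$ and $r$, this forces $w=0$ when $r$ is small.
\end{proof}

\section{The Essential Estimate}\label{sec:Estimate}

By \eqref{eq:Symbol} and Plancherel's theorem, $L$ has the weak form
\begin{equation}\label{eq:Weak}
 \int Lw\,\varphi\,dx=-\iint K(h)\,\delta_hw(x)\,\delta_h\varphi(x)\,dx\,dh,
 \qquad w,\varphi\in C_c^\infty(\R^n).
\end{equation}
We now let the kernel depend on $x$. Let $\mathcal K$ be the Banach space of
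continuous functions $k(x,h)$ on $\R^n\times(\R^n\setminus\{0\})$ that are $C^m$ in
$x$ and satisfy
\[
 \|k\|_{\mathcal K}=\sup_{h\ne0}|h|^{n+s}\|k(\cdot,h)\|_{C^m}<\infty .
\]

\begin{lemma}\label{lem:Form}
The formula
\[
 \langle L[k]w,\varphi\rangle=-\iint k(x,h)\,\delta_hw(x)\,\delta_h\varphi(x)\,dx\,dh,
 \qquad w\in X,\ \varphi\in C_c^\infty(\R^n),
\]
defines a bounded linear map $k\mapsto L[k]$ from $\mathcal K$ to the space
$\mathcal L(X,Y)$ of bounded operators.
\end{lemma}

\begin{proof}
The integral converges absolutely by \eqref{eq:Differences} with $t=0$. For fixed
$h$, \eqref{eq:Leibniz} shows that the modulus of the integral in $x$ is at most
\[
 \|k(\cdot,h)\,\delta_hw\|_{H^m}\|\delta_h\varphi\|_{H^{-m}}
 \le C\|k\|_{\mathcal K}\,
 \frac{\|\delta_hw\|_{H^m}\|\delta_h\varphi\|_{H^{-m}}}{|h|^{n+s}} .
\]
The Cauchy--Schwarz inequality in $h$ and \eqref{eq:Differences} with $t=\pm m$
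yield
\[
 |\langle L[k]w,\varphi\rangle|\le C\|k\|_{\mathcal K}\|w\|_X\|\varphi\|_{H^{-m+s/2}} .
\]
Since $Y$ is the dual of $H^{-m+s/2}$, the lemma follows.
\end{proof}

Given $\chi\in C_c^\infty(\R^n)$ and $a\in\R^n$, put
\[
 \Phi_a(x)=x+\chi(x)a,\qquad J_a(x)=1+a\cdot\nabla\chi(x).
\]
If $|a|\,\|\nabla\chi\|_{L^\infty}<1$, then $\Phi_a$ is a diffeomorphism of $\R^n$
with Jacobian determinant $J_a>0$.

\begin{proposition}\label{prop:PullBack}
There is an analytic map $a\mapsto L_a\in\mathcal L(X,Y)$, defined near $0\in\R^n$,
such that $L_0=L$ and
\begin{equation}\label{eq:PullBack}
 L_a(v\circ\Phi_a)=J_a\,(Lv)\circ\Phi_a\qquad\text{for all }v\in C_c^\infty(\R^n).
\end{equation}
\end{proposition}

\begin{proof}
We claim that
\[
 k_a(x,h)=J_a(x)\,J_a(x+h)\,K\big(h+\delta_h\chi(x)\,a\big)
\]
is an analytic function of $a$ near $0$ with values in $\mathcal K$. The product
$J_a(x)J_a(x+h)$ is a polynomial in $a$ whose coefficients are bounded in $C^m$
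uniformly in $h$, so only the last factor needs attention. Choose $M>0$ with
$\|\delta_h\chi\|_{C^m}\le M|h|$ for all $h$. For $2nAM|a|<1$ we have
\[
 K\big(h+\delta_h\chi(x)\,a\big)=\sum_\alpha c_\alpha(x,h)\,a^\alpha,\qquad
 c_\alpha(x,h)=\frac{\partial^\alpha K(h)}{\alpha!}\big(\delta_h\chi(x)\big)^{|\alpha|}.
\]
Indeed, $|\delta_h\chi(x)\,a|\le|h|/2$, so \eqref{eq:Derivatives} bounds the Taylor
remainder of order $j$ by $\Lambda(|h|/2)^{-n-s}(2nAM|a|)^j$. Moreover,
\eqref{eq:Derivatives} and \eqref{eq:Leibniz} give
\[
 \|c_\alpha\|_{\mathcal K}\le\Lambda(nAM)^{|\alpha|},
\]
which proves the claim.

By Lemma~\ref{lem:Form}, $L_a=L[k_a]$ is analytic in $a$, and $L_0=L$ by
\eqref{eq:Weak}. Let $\varphi\in C_c^\infty(\R^n)$ and
$\tilde\varphi=\varphi\circ\Phi_a^{-1}$. Then \eqref{eq:Weak} gives
\[
 \int J_a\,\big((Lv)\circ\Phi_a\big)\,\varphi\,dx=\int Lv\,\tilde\varphi\,dy
 =-\iint K(z-y)\big(v(z)-v(y)\big)\big(\tilde\varphi(z)-\tilde\varphi(y)\big)\,dy\,dz .
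\]
The substitution $y=\Phi_a(x)$, $z=\Phi_a(x+h)$ turns the right-hand side into
$\langle L[k_a](v\circ\Phi_a),\varphi\rangle$. This is \eqref{eq:PullBack}.
\end{proof}

\section{Proof of the Theorem}\label{sec:Proof}

Since $u$ is smooth in $\Omega$, it can serve as its own test function in the
definition of a viscosity solution. So the equation holds pointwise. After a
translation we may assume that $0\in\Omega$, and it is enough to prove that $u$ is
analytic near $0$.

\subsection{Localization}

Choose $\rho>0$ and $\psi\in C_c^\infty(\Omega,[0,1])$ with $\psi=1$ on
$B_{2\rho}$, and let $v=\psi u\in C_c^\infty(\R^n)$. For $x\in B_\rho$ we have
\[
 g(x):=L(u-v)(x)=\int_{|z|\ge2\rho}(u-v)(z)\big(K(z-x)+K(x-z)\big)\,dz .
\]
Here $|z-x|\ge\rho$. Differentiating under the integral and using
\eqref{eq:Derivatives}, we find
$|\partial^\alpha g|\le C\|u\|_{L^\infty}\rho^{-s}(A/\rho)^{|\alpha|}|\alpha|!$ on
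$B_\rho$. Hence $F(x,t)=f(x,t)-g(x)$ is analytic on $B_\rho\times\R$, and
\begin{equation}\label{eq:Local}
 Lv(x)=F(x,v(x))\qquad\text{for }x\in B_\rho .
\end{equation}

Let $r\le\rho/2$ be as in Lemma~\ref{lem:Inverse} for
$Q=\sup_{x\in B_{\rho/2}}|1-\partial_tF(x,v(x))|$. We fix
$\chi,\zeta\in C_c^\infty(B_r,[0,1])$ with
\[
 \chi(0)=1,\qquad \zeta=1\text{ on }\supp\chi,
\]
and use this $\chi$ to define $\Phi_a$, $J_a$ and $L_a$. Note that
$\Phi_a(B_r)\subset B_\rho$ for $|a|<\rho/2$.

\subsection{The Non-Linear Term}

Define
\[
 N(a,w)(x)=\zeta(x)\,F\big(\Phi_a(x),v(x)+w(x)\big),
\]
extended by zero outside $B_r$.

\begin{lemma}\label{lem:Nonlinear}
The map $N$ is analytic from a neighborhood of $(0,0)\in\R^n\times H^m$ to $H^m$,
and $D_wN(0,0)$ is multiplication by $\zeta\,\partial_tF(\cdot,v)$.
\end{lemma}

\begin{proof}
The function $F$ satisfies \eqref{eq:Analytic} on a compact neighborhood of
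$\{(x,v(x)):|x|\le r\}$. For small $|a|+\|w\|_{L^\infty}$, Taylor expansion at
$(x,v(x))$ therefore gives, pointwise in $x$,
\[
 N(a,w)=\sum_{\beta=(\alpha,j)\in\mathbb N_0^n\times\mathbb N_0}
 b_\beta\,\chi^{|\alpha|}a^\alpha w^j,
 \qquad b_\beta=\zeta\,\frac{(\partial^\beta F)(\cdot,v)}{\beta!}.
\]
The derivatives of $b_\beta$ up to order $m$ are linear combinations of the
functions $(\partial^{\beta+\gamma}F)(\cdot,v)/\beta!$ with $|\gamma|\le m$, whose
coefficients lie in $C_c^\infty(B_r)$ and do not depend on $\beta$. Since
$(\beta+\gamma)!\le2^{|\beta|+|\gamma|}\beta!\,\gamma!$, we get
$\|b_\beta\|_{H^m}\le C(2R)^{|\beta|}$. As $H^m$ is an algebra, the term with index
$\beta$ comes from a $|\beta|$-linear map into $H^m$ of norm at most
$C^{|\beta|+1}$. So the series is a convergent power series with values in $H^m$.
The derivative in $w$ is the term with $\beta=(0,1)$.
\end{proof}

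\subsection{The Conclusion using the Implicit Function Theorem}

For $(a,w)$ near $(0,0)\in\R^n\times X$ set
\[
 G(a,w)=L_a(v+w)-J_a\,N(a,w)-(1-\zeta)(Lv+w)\in Y .
\]
The first term is analytic by Proposition~\ref{prop:PullBack}. The other two are
analytic even with values in $H^m$, by Lemma~\ref{lem:Nonlinear},
\eqref{eq:Leibniz} and $Lv\in H^m$. Furthermore,
\[
 D_wG(0,0)=L-1+\zeta\,\big(1-\partial_tF(\cdot,v)\big)
\]
is an isomorphism $X\to Y$ by our choice of $r$.

Now let $w_a=v\circ\Phi_a-v$. These functions are supported in $\supp\chi$ and tend
to zero uniformly with all derivatives as $a\to0$. In particular $w_a\to0$ in $X$.
By \eqref{eq:Local} we have $N(a,w_a)=\zeta\,(Lv)\circ\Phi_a$, so
\eqref{eq:PullBack} gives
\[
 G(a,w_a)=(1-\zeta)\big(J_a\,(Lv)\circ\Phi_a-Lv-w_a\big)=0,
\]
because the first factor vanishes on $\supp\chi$ and the second one vanishes outside
it. This includes $G(0,0)=0$.

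By Theorem~\ref{thm:IFT}, the map $a\mapsto w_a\in X$ is analytic near $0$.
Evaluation at the origin is a bounded linear functional on $X$, and $\Phi_a(0)=a$.
Hence
\[
 u(a)=v(\Phi_a(0))=v(0)+w_a(0)
\]
is an analytic function of $a$ near $0$. This proves Theorem~\ref{thm:Main}. \qed

\section{The Kernel at Long Range}\label{sec:Example}

We show that \eqref{eq:Derivatives} cannot be restricted to $|y|<1$, however close
$K$ is to the fractional kernel. Let $n=1$, and let $\tilde L$ be the operator with
kernel $|y|^{-1-s}$. Take an even function $\varphi\in C_c^\infty((-1,1))$,
$\varphi\not\equiv0$, and $b\in C_c^\infty((-2,2))$ with $b=\tilde L\varphi$ on
$(-1,1)$. For $\varepsilon>0$ put
\[
 K(y)=|y|^{-1-s}+\varepsilon\,b'(|y|-5),\qquad
 u=\varphi+\frac1{2\varepsilon}\mathbf 1_{[5,\infty)} .
\]
Then $K$ is smooth away from $0$ and satisfies \eqref{eq:Derivatives} for
$0<|y|<3$, and $|y|^{1+s}K(y)\to1$ uniformly as $\varepsilon\to0$. The perturbation
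$b'(|y|-5)$ has integral zero and vanishes for $|y|\le3$. So for $|x|<1$ we obtain
\[
 Lu(x)=\tilde Lu(x)+\int_5^\infty b'(z-x-5)\,dz
 =b(x)+\frac{(5-x)^{-s}}{\varepsilon s}-b(-x)=\frac{(5-x)^{-s}}{\varepsilon s},
\]
since $\tilde L\varphi$ is even. Thus $u$ is bounded and $Lu$ is analytic on
$(-1,1)$. But on this interval $u=\varphi$ is smooth and not analytic.

\end{document}
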